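\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{que}[thm]{Question}

\newcommand{\dft}[1]{\textbf{\textit{#1}}}
\newcommand{\e}{\varepsilon}
\newcommand{\calD}{\mathcal{D}}
\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\free}{free}

\title{The Query Complexity of Vertex Connectivity\\ and Directed Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eden and Rosenbaum proved that $\Omega(m/k)$ queries are needed to distinguish a $k$-edge-connected graph with $m$ edges from a disconnected one. Edge sampling matches this bound up to logarithmic factors. We answer the same question for the three other standard notions of connectivity, for which uniform sampling fails.

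For undirected graphs, we approximate the vertex connectivity $\kappa$ within a constant factor using $O((m/\kappa)\log^3 n)$ queries, which is optimal up to the logarithmic factor. For directed graphs, we show that no sublinear algorithm exists. For every fixed $\delta>0$ and every $k\le n^{1-\delta}$, it takes $\Omega(m)$ queries to distinguish a digraph of edge and vertex connectivity $k$ from one that is not strongly connected. This holds even with in-neighbor queries, pair queries and random edge samples. The same construction shows that estimating the size of a maximum matching to within $n^{1-\delta}$ takes $\Omega(n^2)$ pair queries.
\end{abstract}

\section{Introduction}

Many graph parameters can be approximated after reading a small part of the graph. Examples include the number of edges~\cite{Feige,GR}, the number of triangles~\cite{ELRS}, and the size of a maximum matching~\cite{NO,YYI,Beh}. Eden and Rosenbaum~\cite{ER} developed a general method, based on communication complexity, for proving lower bounds on such problems. They also initiated the study of connectivity in this setting, showing that $\Omega(m/k)$ queries are needed to approximate an edge connectivity of $k$. Their bound was later matched up to logarithmic factors~\cite{BGMP,CLLTWZ}. The reason is Karger's theorem~\cite{Karger}: sampling edges at a rate of about $(\log n)/k$ preserves all cuts of a $k$-edge-connected graph.

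This reason is specific to edge cuts in undirected graphs. If two cliques are joined by a matching of size $k$, then an edge sample at this rate has a vertex cut of size $O(\log n)$, and a vertex sample at this rate typically loses the entire matching. In a digraph, a flow of value $k$ may consist of $k$ long paths, none of which survives sampling. An adaptive algorithm might do better, for instance by following one of the paths.

In this work we ask whether high connectivity can always be recognized with about $m/k$ queries. The answer is yes for vertex connectivity. For directed graphs, one must read a constant fraction of the input.

\subsection{Our Results}

We work in the general graph model, which allows degree, neighbor and pair queries. We prove the following.
\begin{enumerate}
\item For every $\delta>0$ and $k\le n^{1-\delta}$, distinguishing digraphs of connectivity $k$ from digraphs of connectivity $0$ takes $\Omega(m)$ queries (Theorem~\ref{thm:directed}). This rules out sublinear approximation of directed edge or vertex connectivity within any factor.
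\item The vertex connectivity $\kappa$ of an undirected graph can be approximated within a factor of $20$ using $O((m/\kappa)\log^3 n)$ queries (Theorem~\ref{thm:upper}), and $\Omega(m/\kappa)$ queries are necessary for any factor (Theorem~\ref{thm:vertex-lb}).
\end{enumerate}
The cost of a constant-factor approximation, when the connectivity is $k\le n^{1-\delta}$, is therefore as follows.
\begin{center}
\begin{tabular}{l|cc}
 & edge connectivity & vertex connectivity\\ \hline
undirected & $\widetilde\Theta(m/k)$~\cite{ER,BGMP} & $\widetilde\Theta(m/k)$ (this paper)\\
directed & $\Theta(m)$ (this paper) & $\Theta(m)$ (this paper)
\end{tabular}
\end{center}
We also record two consequences.
\begin{enumerate}
\item[3.] Estimating the maximum matching size of a bipartite graph to within $n^{1-\delta}$ takes $\Omega(n^2)$ pair queries (Corollary~\ref{cor:matching}).
\item[4.] By a reduction from~\cite{ABRR}, the factor in (2) cannot be improved to $1+\e$ for arbitrarily small $\e$ (Corollary~\ref{cor:eps}).
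\end{enumerate}

Results (1) and (3) follow from a general lower bound for networks of on/off switches (Theorem~\ref{thm:network}). We give an encoding that preserves disjoint paths and multiplies the number of switches by $10$, but multiplies the cost of reading a switch by an arbitrarily large constant. We iterate it until the cost catches up with the size.

The algorithm in (2) grows vertex sets that no small cut divides. In each round it samples a few edges from a matching leaving each set, and merges the sets that are well connected in the sample. A merge is safe with high probability, so the $O(\log n)$ rounds cost nothing in the approximation factor.

\subsection{Related Work}

Bishnu et al.~\cite{BGMP} gave the matching upper bound for undirected edge connectivity, and Cheng et al.~\cite{CLLTWZ} determined the dependence on the accuracy. Fast algorithms for vertex connectivity~\cite{CGK,LNPSY} and directed cuts~\cite{CLNPQS} read the whole graph. Sampling vertices at rate $p$ leaves connectivity only of order $\kappa p^2$ in the worst case~\cite{CGGHK}. We know of no earlier sublinear constant-factor approximation for vertex connectivity, and of no earlier lower bound beyond $\Omega(m/k)$ for distinguishing directed connectivity $k$ from $0$. Testers for $k$-connectivity~\cite{FNSYY,PPRV} solve a different problem, as they need only reject graphs that are far from being $k$-connected.

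Behnezhad, Roghani and Rubinstein~\cite{BRR} proved that for every $\delta$ there is an $\e$ such that estimating matching size to within $\e n$ takes $n^{2-\delta}$ neighbor queries. Azarmehr et al.~\cite{ABRR} proved the same for pair queries. For each fixed $\e$, a polynomial saving over $n^2$ is possible~\cite{BKS}. Result (3) shows that no saving remains at error $n^{1-\delta}$. Czumaj, Peng and Wang~\cite{CPW} recently proved near-linear lower bounds for a different directed problem, testing acyclicity.

We use several ideas from earlier work. Recursive hiding of the relevant edges appears in~\cite{BRR}. Hiding a permutation among induced matchings is a tool of streaming lower bounds~\cite{AR,AS}, and our masking of bits is that of the Boolean hidden matching problem~\cite{GKKRW}. Sparsity of random incidence structures was used for linear query lower bounds in~\cite{BOT}. The edge exchange that keeps degrees fixed is from~\cite{ER}.

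On the algorithmic side, connecting the components of a random dominating set through matchings is the method of~\cite{CGK}, where it gives an $O(\log n)$-approximation. Contracting provably well-connected pairs is Matula's method for edge connectivity~\cite{Matula}. We simulate greedy matching locally as in~\cite{NO,YYI,Beh}, and our supermartingale is modeled on that of~\cite{DMM}.

\section{Preliminaries}

\subsection{Graph Query Models}

Graphs and digraphs have no loops or parallel edges. The algorithm knows the vertex set $V=[n]$, and $m$ denotes the number of edges. In the \dft{general graph model}~\cite{KKR} it may ask for:
\begin{enumerate}
\item the degree $d(v)$ of a vertex $v$ (a \dft{degree query});
\item the $i$th neighbor of $v$ (a \dft{neighbor query});
\item whether $uv$ is an edge (a \dft{pair query}).
\end{enumerate}
For digraphs we allow degree and neighbor queries in both directions. To \dft{scan} a vertex is to read all its neighbors. We write $\vol(P)=\sum_{v\in P}d(v)$.

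Our connectivity lower bounds also allow uniformly random edge samples. All degrees in our constructions are known in advance, so a sample can be simulated by one neighbor query.

Algorithms are randomized and may err with probability $1/3$. Our lower bounds apply to the expected number of queries on the \emph{highly connected} inputs. Indeed, if this expectation is $q$, we can stop after $20q$ queries and reject. The acceptance probabilities on the two kinds of input then still differ by at least $1/3-1/20>1/5$.

\subsection{Background}

A graph on more than $k$ vertices is $k$-vertex-connected if it remains connected after any set of fewer than $k$ vertices is deleted. The largest such $k$ is $\kappa$. Edge connectivity is defined in the same way, and for digraphs ``connected'' means strongly connected. Vertex connectivity is at most edge connectivity, which is at most the minimum (out-)degree. We use K\H{o}nig's theorem on bipartite matchings and the following two results.

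\begin{thm}[\cite{ER}, applied to disjointness]\label{thm:ER}
Let $G(x,y)$ be a graph defined for all $x,y\in\{0,1\}^N$ that have at most one common $1$. Suppose that two parties holding $x$ and $y$ can answer any query to $G(x,y)$ with $O(1)$ bits of communication. Then deciding from $G(x,y)$ whether $x$ and $y$ intersect takes $\Omega(N)$ queries.
\end{thm}

\begin{thm}[Gomory--Hu trees for element connectivity; see~\cite{CRX}]\label{thm:GH}
Consider a graph with a set of pairwise non-adjacent terminals. There is an edge-weighted tree on the terminals with two properties.
\begin{enumerate}
\item The least number of non-terminals whose deletion separates two given terminals is the least weight on the tree path between them.
\item For each tree edge of weight $w$, some $w$ non-terminals separate all terminals on one side of that edge from all terminals on the other.
\end{enumerate}
\end{thm}

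\section{A General Lower Bound}

\begin{dfn}
A \dft{switching network} is a digraph with disjoint sets of sources and sinks, and a set of arcs called \dft{switches}. No arc enters a source or leaves a sink. A \dft{setting} gives each switch a value in $\{0,1\}$, and the switches of value $0$ are deleted. An algorithm knows the network and may read the values of switches.
\end{dfn}

\begin{thm}\label{thm:network}
For every $\delta>0$ there are an integer $B$ and a real $\gamma>0$ for which the following holds. Let $N_0$ be a positive multiple of $B$, let $J\ge1$ satisfy $10^J\ge N_0^{\delta}$, and put $N=10^JN_0$. There is a switching network with $N$ switches, $N_0$ sources, $N_0$ sinks, at most $3N$ vertices and $O_\delta(N)$ arcs, together with distributions $\calD_0,\calD_1$ on settings, such that:
\begin{enumerate}
\item under $\calD_1$ there are $N_0$ vertex-disjoint paths from sources to sinks, and under $\calD_0$ there is no such path;
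\item for every algorithm that reads at most $\gamma N$ switches, the acceptance probabilities under $\calD_0$ and $\calD_1$ differ by at most $1/10$.
\end{enumerate}
\end{thm}

Throughout this section we fix
\[
\rho=\min\{1/20,\;10^{-1-1/\delta}\},\qquad c=\lceil 12/\rho\rceil,\qquad t=\lceil 6\cdot 2^cc^2/\rho\rceil,\qquad B=2^t .
\]

\subsection{Encoding Switches}

A \dft{block} is a set of $B$ switches, called its \dft{inputs}, indexed by $x\in\{0,1\}^t$. Let input $x$ be the arc $p_x\to q_x$, with value $b_x$. Bits and vectors are added modulo $2$, and $e_1,\dots,e_t$ are the unit vectors.

To \dft{encode} the block, we delete its inputs and add $10B$ new switches, called its \dft{outputs}:
\[
F_1(x,a,s),\quad F_2(x,a,s),\quad F_3(x,a)\qquad (x\in\{0,1\}^t,\ a,s\in\{0,1\}).
\]
We call $x$ the \dft{position} of the output. Each output is an arc between two new vertices. We add permanent arcs that allow the following moves, for all $x,a,s$ and all $i\in[t]$:
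\[
p_x\to F_1(x,a,s),\qquad F_1(x,a,s)\to F_2(x+e_i,a,s),\qquad F_2(x,a,s)\to F_3(x+e_i,a),\qquad F_3(x,a)\to q_x .
\]
The values of the outputs are random. Choose a \dft{direction} $u\in[t]$, a bit $w$, and bits $r_x$ for $x\in\{0,1\}^t$, all uniformly and independently. Put
\[
\lambda(x)=x_u+w,\qquad z_{x+e_u}=r_x+b_x .
\]
Then:
\begin{itemize}
\item $F_1(x,a,s)$ has value $1$ if and only if $\lambda(x)=a$ and $r_x=s$;
\item $F_2(y,a,s)$ has value $1$ if and only if $\lambda(y)\ne a$ and $z_y\ne s$;
\item $F_3(x,a)$ has value $1$ if and only if $\lambda(x)=a$.
\end{itemize}

\begin{lem}\label{lem:encode}
The encoded block contains a path from $p_x$ to $q_{x'}$ if and only if $x'=x$ and $b_x=1$. The paths for different $x$ are vertex-disjoint.
\end{lem}
\begin{proof}
A path from $p_x$ to $q_{x'}$ uses switches $F_1(x,a,s)$, $F_2(y,a,s)$ and $F_3(x',a)$, where $y$ differs from each of $x$ and $x'$ in one coordinate. The conditions $\lambda(x)\ne\lambda(y)\ne\lambda(x')$ force both coordinates to be $u$. Hence $y=x+e_u$ and $x'=x$. The remaining condition $z_y\ne r_x$ says that $b_x=1$. The position of each of the three switches determines $x$, which gives disjointness.
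\end{proof}

We will iterate the encoding. An algorithm that learns the direction of a block can read all of its inputs cheaply, so we arrange for these inputs to be of little use together.

\begin{lem}\label{lem:sparse}
There is a $\gamma_0>0$, depending only on $B$, with the following property. Any $N'$ items, partitioned into groups of size $10B$, can also be partitioned into blocks of size $B$ so that the following holds. For every set $A$ of groups and every set $S$ of blocks with $|A|+|S|\le\gamma_0N'$, at most $\frac32(|A|+|S|)$ items lie both in a group of $A$ and in a block of $S$.
\end{lem}
\begin{proof}
Choose the blocks uniformly at random, and let $\gamma_0=1/(81(20B^2)^3)$. Fix $A$ and $S$ with $|A|+|S|=v\le\gamma_0N'$, and let $g=\lceil 3v/2\rceil$. The blocks of $S$ have at most $Bv$ places. The probability that at least $g$ of them receive items from $A$ is at most
\[
\binom{Bv}{g}\Bigl(\frac{10Bv}{N'}\Bigr)^{g}\le\Bigl(\frac{20B^2v}{N'}\Bigr)^{3v/2}.
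\]
There are at most $\binom{N'}{v}\le(3N'/v)^v$ choices of $(A,S)$. The product of the two bounds is at most $3^{-v}$, and $\sum_{v\ge1}3^{-v}<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:network}}

Level $0$ consists of $N_0$ disjoint switches, whose tails are the sources and whose heads are the sinks. Under $\calD_\beta$ they all have value $\beta$. For $j=1,\dots,J$, we partition the switches of level $j-1$ into \emph{blocks of level $j$} and encode these blocks independently. Their outputs are the $N_j=10^jN_0$ switches of level $j$. For $j=1$ the partition is arbitrary. For $j\ge2$ we use Lemma~\ref{lem:sparse}, taking the groups to be the output sets of the blocks of level $j-1$.

The final network has $2(N_0+\dots+N_J)\le3N$ vertices and $O(tN)$ arcs. Item (1) follows from Lemma~\ref{lem:encode}. To prove item (2), we answer the algorithm's reads by a simulation that rarely needs to know $\beta$.

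\paragraph{The simulation}
Each block draws in advance a direction $u$ and uniform bits $\xi$, $\tilde r_x$, $\tilde z_y$. When the first of its outputs is requested, say at position $x^1$, it sets $\lambda(x)=\xi+x_u+x^1_u$. This gives $(u,w)$ the correct distribution.

Every block is initially \emph{closed}. A closed block \emph{opens} upon a request if, counting that request, either
\begin{itemize}
\item $c$ distinct outputs have been requested, or
\item for some $x$, an $F_1$ at position $x$ and an $F_2$ at position $x+e_u$ have both been requested. We call this a \emph{collision}.
\end{itemize}
A closed block answers using $r=\tilde r$ and $z=\tilde z$. When a block opens, it first requests all $B$ of its inputs from the level below, where level $0$ answers $\beta$. For each $x$, at most one of $r_x$ and $z_{x+e_u}$ has been used in an earlier answer. The block keeps that bit (or $r_x$, if neither was used) and defines the other by $r_x+z_{x+e_u}=b_x$. It then answers the current request and all later ones.

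In the true encoding, any collection of the bits $r_x,z_y$ that contains no pair $r_x,z_{x+e_u}$ is uniform and independent of $u$, $w$ and the inputs. So a simulated block answers exactly as a true block does, whatever its inputs are. By induction on the levels, the simulation is faithful to $\calD_\beta$.

Let $\gamma_1=\gamma_0/(B+1)$. We \emph{stop} the simulation if a block of level $1$ opens, or if the number of open blocks of some level $j+1\ge2$ reaches $\gamma_1N_j$. In both cases we stop before the last block requests its inputs. The stopped simulation never looks at $\beta$, so it suffices to show that it stops with probability at most $1/10$.

\paragraph{Counting open blocks}
Let $O_j$ be the number of open blocks of level $j$ when the simulation ends. If the algorithm makes $q$ reads, then $O_J\le q$. We claim that
\begin{equation}\label{eq:decay}
\E O_j\le\rho\,\E O_{j+1}\qquad(1\le j<J).
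\end{equation}
Let $S$ be the set of blocks of level $j+1$ that have requested inputs. Let $A$ be the set of blocks of level $j$ from which at least two distinct outputs were requested. Only blocks of $A$ can open. We have $|S|\le O_{j+1}$, $|S|<\gamma_1N_j$ and $|A|\le B|S|$. By Lemma~\ref{lem:sparse}, the number of requested outputs of blocks in $A$ lies between $2|A|$ and $\frac32(|A|+|S|)$. Hence $|A|\le3|S|$, and that number is at most $6|S|$. In particular, at most $6|S|/c$ blocks open because of $c$ requests.

It remains to count collisions. Fix a block, and fix all the randomness, including the algorithm's, except for the direction $u$ of this block. Until the block opens, the run depends on $u$ only through the values of $\lambda$ at the requested positions. The first of these values is $\xi$, so whether the block belongs to $A$ does not depend on $u$.

There are at most $2^c$ possible sequences of these values, and each sequence determines at most $c$ requested positions. A pair of positions differs by $e_u$ for at most one $u$. So at most $2^cc^2$ of the $t$ directions make the block open by a collision. The expected number of blocks that open in this way is therefore at most $(2^cc^2/t)\E|A|$. Altogether
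\[
\E O_j\le\Bigl(\frac6c+\frac{3\cdot2^cc^2}{t}\Bigr)\E|S|\le\rho\,\E O_{j+1},
\]
which proves~\eqref{eq:decay}.

Let $q\le\gamma N$, where $\gamma=\min\{\rho/20,\gamma_1/400\}$. By~\eqref{eq:decay} and Markov's inequality, the simulation stops with probability at most
\[
\rho^{J-1}q+\sum_{j=1}^{J-1}\frac{\rho^{J-j-1}q}{\gamma_1N_j}
\le\frac\gamma\rho\,N_0(10\rho)^J+\frac{10\gamma}{\gamma_1}\sum_{i\ge0}(10\rho)^i\le\frac1{20}+\frac1{20}.
\]
Here we used $10\rho\le1/2$ and $(10\rho)^J\le10^{-J/\delta}\le1/N_0$. \qed

\subsection{Making Switches Expensive}

To obtain lower bounds for dense graphs, we hide each switch among many potential arcs, which we call \dft{slots}. To \dft{probe} a slot is to ask whether its arc is present.

\begin{cor}\label{cor:slots}
In the setting of Theorem~\ref{thm:network}, let $1\le d\le N$ be an integer. There is a switching network with at most $7N$ vertices, $O_\delta(N)$ permanent arcs and between $8Nd$ and $16Nd$ slots as its switches, together with two distributions satisfying item \textup{(1)}, such that the following holds. For every algorithm that makes at most $\gamma Nd/200$ probes, the two acceptance probabilities differ by less than $1/5$.
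\end{cor}
\begin{proof}
Partition the $N$ switches into bundles of size at least $d$ and less than $2d$. Consider a bundle with switches $p_i\to q_i$ of values $b_i$, for $i\in I$. Delete these switches. Add vertices $p_i',q_i'$ for $i\in I$ and a set $W$ of $2|I|$ further vertices. The slots are all arcs from a $p_i$ or $p_i'$ to $W$, and all arcs from $W$ to a $q_i$ or $q_i'$. For a uniformly random bijection $\sigma:I\times\{0,1\}\to W$, chosen independently for each bundle, the slots that are present are
\[
p_i\to\sigma(i,1),\qquad p_i'\to\sigma(i,0),\qquad \sigma(i,b_i)\to q_i,\qquad \sigma(i,1-b_i)\to q_i' .
\]
No arc enters $p_i'$ and none leaves $q_i'$. So $p_i$ reaches $q_i$ through $W$ exactly when $b_i=1$, and no other source--sink paths are created.

We can simulate probes by choosing the bijections ourselves. For a slot that involves the index $i$ and the vertex $v\in W$, we ask whether $\sigma(i,0)=v$ and whether $\sigma(i,1)=v$, skipping questions already asked. If both answers are negative, the slot is absent. Otherwise we read $b_i$. Thus $Q$ probes lead to at most $2Q$ questions, and there are at most as many reads as positive answers.

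Fix the setting and the algorithm's coins. The places of the first $g$ positive answers in the sequence of questions determine the questions that received them. A random bijection on $D$ points takes $g$ prescribed values with probability at most $(D-g)!/D!\le(e/D)^g$, and here $D\ge 2d$. Hence there are at least $g$ positive answers with probability at most
\[
\binom{2Q}{g}\Bigl(\frac{e}{2d}\Bigr)^g\le\Bigl(\frac{e^2Q}{gd}\Bigr)^g .
\]
For $g=\lfloor\gamma N\rfloor+1$ and $Q\le\gamma Nd/200$, this is at most $1/20$. We reject if more than $\gamma N$ reads are needed. This lowers each acceptance probability by at most $1/20$, and Theorem~\ref{thm:network} applies.
\end{proof}

\section{Lower Bounds for Particular Problems}

\subsection{Directed Connectivity}

\begin{thm}\label{thm:directed}
For every $\delta>0$ there is a constant $C$ for which the following holds. Let $1\le k\le n^{1-\delta}$ and $Cnk\le m\le n^2/C$. Any algorithm that distinguishes $n$-vertex digraphs with $\Theta(m)$ arcs whose edge and vertex connectivity equal $k$ from those that are not strongly connected makes $\Omega_\delta(m)$ queries. This holds with degree and neighbor queries in both directions, pair queries and random edge samples.
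\end{thm}
\begin{proof}
We apply Corollary~\ref{cor:slots} with $\delta/2$ in place of $\delta$. Let $N_0$ be the least multiple of $B$ that is at least $k$, and let $J$ be maximal with $N=10^JN_0\le n/100$. Then $N\ge n/1000$. For large $C$ we have $J\ge 1$ and $10^J\ge N_0^{\delta/2}$. Let $d=\lfloor m/n\rfloor\le N$.

We extend the network to a digraph $G$. For every vertex $v$ that is the tail of a slot, add a twin $v^+$. For every vertex $w$ that is the head of a slot, add a twin $w^-$. For each slot $(v,w)$, the digraph $G$ has the arcs
\[
\begin{cases}
v\to w\ \text{ and }\ v^+\to w^- &\text{if the slot is present,}\\
v\to w^-\ \text{ and }\ v^+\to w &\text{otherwise.}
\end{cases}
\]
Add two sets $A_0,B_0$ of $k$ new vertices each. We have used at most $17N$ vertices, and we add padding vertices to reach $n$. Let $\mathcal A$ consist of $A_0$, the sources, the twins $w^-$ and the padding vertices. Let $\mathcal B$ consist of $B_0$, the sinks and the twins $v^+$. Finally, add all arcs from $V$ to $A_0$, from $A_0$ to $\mathcal A$, from $\mathcal B$ to $B_0$, and from $B_0$ to $V$, omitting loops. The number of arcs is $\Theta(m)$.

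Every arc outside the network has its head in $\mathcal A$ or its tail in $\mathcal B$. So a shortest path from $\mathcal A$ to $\mathcal B$ would be a source--sink path of the network. Under the first distribution there is none, and $G$ is not strongly connected.

Under the second distribution, delete fewer than $k$ vertices. Some $a\in A_0$, some $b\in B_0$ and some source--sink path survive. Any remaining vertex reaches any other by going to $a$, along this path, and then to $b$. Hence $G$ is $k$-vertex-connected. A padding vertex has out-degree $k$, so both connectivities equal $k$.

Each query can be simulated with at most one probe.
\begin{description}
\item[degree query] Each slot $(v,w)$ contributes one leaving arc to each of $v,v^+$ and one entering arc to each of $w,w^-$, whether or not it is present. So all degrees are fixed.
\item[neighbor query] Fix the order of each list in advance. Every entry is either fixed or determined by one slot.
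\item[pair query] Every pair is either fixed or determined by one slot.
\item[random edge sample] This reduces to a neighbor query, as the degrees are fixed.
\end{description}
Corollary~\ref{cor:slots} gives a lower bound of $\Omega(Nd)=\Omega(m)$.
\end{proof}

\subsection{Maximum Matching}

\begin{cor}\label{cor:matching}
For every fixed $\delta>0$, estimating the size of a maximum matching in an $n$-vertex bipartite graph to within $n^{1-\delta}$ takes $\Omega(n^2)$ pair queries.
\end{cor}
\begin{proof}
Let $N_0$ be the least multiple of $B$ exceeding $2n^{1-\delta}$. Choose $J$ as in the previous proof, and let $d=N$. Form a bipartite graph with a left vertex $v^{\rm out}$ for every network vertex that is not a sink, and a right vertex $v^{\rm in}$ for every one that is not a source. Join $v^{\rm out}$ to $w^{\rm in}$ if $v\to w$ is an arc or $v=w$. Pad with isolated vertices.

The edges $v^{\rm out}v^{\rm in}$ form a matching, and its augmenting paths correspond to source--sink paths. So this matching is maximum under the first distribution and can be enlarged by $N_0$ edges under the second. A pair query costs at most one probe, and $Nd=\Omega(n^2)$.
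\end{proof}

\subsection{Vertex Connectivity}

The next proof adapts the construction for edge connectivity in~\cite[Section~4.4]{ER} so that the crossing edges form a matching.

\begin{thm}\label{thm:vertex-lb}
There is a constant $C$ such that, if $Cnk\le m\le n^2/C$, then distinguishing $n$-vertex graphs with $\Theta(m)$ edges and $\kappa=k$ from disconnected ones takes $\Omega(m/k)$ queries, even with random edge samples.
\end{thm}
\begin{proof}
Let $\ell=\Theta(\sqrt m)$ be a multiple of $k$ with $3k\le\ell<n/4$. Take vertices $a_i,a_i',b_i,b_i'$ for $i\in[\ell]$, and join each remaining vertex to $k$ of the $a_i$. By cutting up the cyclic diagonals, partition $[\ell]\times[\ell]$ into $N=\ell^2/k$ matchings of size $k$. For $(i,j)$ in the $s$th matching, add the edges $a_ib_j'$ and $b_ia_j'$ if $x_s=y_s=1$, and the edges $a_ia_j'$ and $b_ib_j'$ otherwise. The degrees are fixed, and each query depends on at most one pair $(x_s,y_s)$.

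If $x$ and $y$ are disjoint, the graph is disconnected. Otherwise it contains two copies of $K_{\ell,\ell}$ minus a matching, joined by at least $k$ disjoint edges. After fewer than $k$ deletions, each copy is still connected, a joining edge survives, and each remaining vertex keeps a neighbor $a_i$. The minimum degree is $k$, so $\kappa=k$. Now apply Theorem~\ref{thm:ER}.
\end{proof}

When $\kappa=\Theta(n)$, the algorithm of the next section makes $\widetilde O(n)$ queries. High accuracy costs far more.

\begin{cor}\label{cor:eps}
For every $\delta>0$ there is an $\e>0$ such that approximating $\kappa$ within a factor of $1+\e$ takes $\Omega(n^{2-\delta})$ queries, even if $\kappa=\Theta(n)$.
\end{cor}
\begin{proof}
By~\cite{ABRR}, for every $\delta$ there is an $\e'$ such that estimating the maximum matching size $\nu(H)$ of a bipartite graph $H\subseteq[N]\times[N]$ to within $\e'N$ takes $\Omega(N^{2-\delta})$ pair queries. Given $H$, add the edges $a_ib_j$ and $a_j'b_i'$ if $(i,j)\in H$, and the edges $a_ia_j'$ and $b_jb_i'$ otherwise. Join a clique on $3N+1$ new vertices to all $a_i,a_i'$, and another such clique to all $b_i,b_i'$. Add a matching of size $N$ between the two cliques.

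Each side stays connected after any $3N$ deletions. So $\kappa$ is the size of a minimum vertex cover of the crossing edges, which is $N+2\nu(H)$. Every query is answered by at most one pair query to $H$.
\end{proof}

\section{Approximating Vertex Connectivity}

\begin{thm}\label{thm:upper}
There is an algorithm that, given a connected graph, returns $\widehat\kappa$ such that $\kappa\le\widehat\kappa\le20\kappa$ with probability $1-O(1/n)$. It makes $O((m/\kappa)\log^3n)$ degree, neighbor and pair queries in expectation.
\end{thm}

Let $R=\lceil C\log n\rceil$ for a large constant $C$. Fix a number $k>R$ that is at most the minimum degree, and put
\[
p=R/k,\qquad h=\lceil0.31R\rceil .
\]
A \dft{sample} contains each vertex independently with probability $p$. By the Chernoff bound, for a fixed set $U$ with $|U|\le2k$ and a sample $Z$,
\begin{equation}\label{eq:chernoff}
\bigl|\,|U\cap Z|-p|U|\,\bigr|\le R/1000\qquad\text{with probability at least }1-n^{-10}.
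\end{equation}
We write \emph{w.h.p.} for probability $1-O(n^{-5})$.

\subsection{Sampling from a Matching}

\begin{lem}\label{lem:matching}
Let $P\subseteq V$ be a known set, and let $H$ be the bipartite graph of edges between $P$ and $V\setminus P$. There is a random ordered matching $M$ in $H$ with the following properties.
\begin{enumerate}
\item If $H$ has a matching of size at least $2k/3$, then $|M|\ge0.33k$ w.h.p.
\item Let $Z$ be a sample, independent of $M$, whose vertices have been scanned. With $O(p\vol(P))$ further queries in expectation, we can list the first $h$ edges of $M$ whose endpoint outside $P$ lies in $Z$, or all such edges if there are fewer than $h$.
\end{enumerate}
\end{lem}
\begin{proof}
Give each edge of $H$ an independent Poisson clock of rate $1$ on the time interval $[0,5]$. All vertices start out \emph{free}. When an edge rings and both its endpoints are free, it joins $M$ and they cease to be free.

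Each edge rings with probability $1-e^{-5}>0.993$. So w.h.p.\ at least $0.66k$ edges of a given matching of size at least $2k/3$ ring. As $M$ is maximal among the edges that ring, item (1) follows.

\emph{The procedure.}
The routine $\free(v,\tau)$ decides whether $v$ is free just before time $\tau$. It goes through the rings at $v$ before time $\tau$ in increasing order. For a ring of $vw$ at time $\tau'$, it calls $\free(w,\tau')$, and returns false if that call returns true. If no call does, it returns true.

The main procedure goes through the rings at the vertices of $Z\setminus P$ in increasing order. For a ring of $vu$ at time $\tau$, where $v\in Z\setminus P$ is not yet matched, it calls $\free(u,\tau)$ and lists $uv$ if the answer is true. It halts once $h$ edges are listed.

We generate the clocks lazily. Each vertex has a \emph{horizon}, up to which all its rings are known. The vertices of $Z\setminus P$ have been scanned, so we generate all their rings at the start without queries. Other horizons are advanced only as far as needed, as follows.
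\begin{itemize}
\item For $u\in P$, every position in the list of $u$ proposes rings at rate $1$. Each proposal costs a neighbor query.
\item For $v\notin P$, every pair $(u,v)$ with $u\in P$ proposes rings at rate $1$. Each proposal costs a pair query.
\end{itemize}
We discard proposals that are not edges of $H$, or that lie below the horizon of the other endpoint, since those rings have already been generated. This produces clocks with the correct distribution. The expected cost at a vertex is its expected final horizon, multiplied by $d(u)$ in the first case and by $|P|$ in the second.

\emph{Chains.}
A \emph{chain into $v$ after $\tau$} is a walk $v_0,\dots,v_j=v$ in $H$ with $j\ge1$, together with times $\tau_1>\dots>\tau_j>\tau$, such that $v_{i-1}v_i$ rings at $\tau_i$ and $v_{i-1}$ is free just before $\tau_i$. Let $a_\tau(v)$ be the number of neighbors of $v$ in $H$ that are free at time $\tau$. We claim that, given the history up to $\tau$, the expected number of chains into $v$ after $\tau$ is at most $5a_\tau(v)$.

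To see this, let time run forward from $\tau$. Let $g(w)$ be the number of such chains that start at $w$ and use only rings seen so far, where we also count an empty chain starting at $v$. Let $a(w)$ be the current number of free neighbors of $w$, and put $\Pi=\sum_wg(w)a(w)$. A ring of $ww'$ with $w'$ free creates $g(w)$ chains starting at $w'$. So chains are created at rate $\Pi$, and their creation raises $\Pi$ at a rate of at most
\[
\sum_{w'\text{ free}}a(w')\sum_{w:\,ww'\in H}g(w).
\]
On the other hand, a free vertex $w'$ becomes matched at rate $a(w')$, and this lowers $\Pi$ by at least $\sum_{w:\,ww'\in H}g(w)$. Thus $\Pi$ is a supermartingale. It starts at $a_\tau(v)$ and runs for time at most $5$, which proves the claim.

\emph{The cost.}
Let $\sigma$ be the time at which $|M|$ reaches $\lceil0.33k\rceil$, or $5$ if it never does. By~\eqref{eq:chernoff}, the main procedure processes no ring after $\sigma$, except with probability $n^{-10}$. The exceptional event adds $o(1)$ to the expected cost.

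Outside this event, suppose that the final horizon of a vertex $v\notin Z\setminus P$ exceeds $\tau$. Then $v$ is free at time $\tau$, and $\tau<\sigma$. Moreover, the stack of calls that advanced the horizon is a chain into $v$ after $\tau$ with $v_0\in Z$. Given the clocks, any particular chain has $v_0\in Z$ with probability $p$. By the claim, the expected horizon of $v$ is at most
\[
5p\,\E\int_0^\sigma\mathbf 1[v\text{ is free at }\tau]\,a_\tau(v)\,d\tau=5p\,\Pr[v\text{ is matched by time }\sigma].
\]
The vertices of $P$ therefore cost at most $5p\vol(P)$. At most $\lceil 0.33k\rceil\le k$ vertices outside $P$ are matched by time $\sigma$. So these cost at most $5p|P|k\le5p\vol(P)$.
\end{proof}

\subsection{The Test}

The test maintains disjoint sets of vertices called \dft{parts}. A vertex that lies in no part is \dft{unassigned}. A part $P$ is \dft{balanced} if $|P|\ge2k/3$ and $|V\setminus P|\ge2k/3$.

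\begin{enumerate}
\item Draw a sample $Y$ and scan its vertices. The \dft{core} is the largest set of unassigned vertices of $Y$ in which every vertex has at least $R/2$ neighbors.
\item While the core is nonempty, choose a uniformly random \dft{seed} in the core. Make a new part from the seed and its neighbors in the core.
\item Repeat the following round $\lceil\log_{3/2}n\rceil$ times, or until fewer than two parts remain.
\begin{enumerate}
\item While some unassigned vertex has at least $R/10$ neighbors in $P\cap Y$ for some part $P$, add it to $P$.
\item Draw a new sample $Z$ and scan its vertices. Apply Lemma~\ref{lem:matching} to every balanced part, with independent clocks. If some list has fewer than $h$ edges, output \textsc{low} and halt.
\item Let $G'$ consist of the induced subgraph $G[Y\cup Z]$ and the listed edges. For each part, add to $G'$ a terminal adjacent to all vertices of $G'$ in that part. Merge parts whose terminals cannot be separated by deleting fewer than $h/2$ non-terminals. (This is an equivalence relation.)
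\end{enumerate}
\item Output \textsc{pass}.
\end{enumerate}

Only the scans and the calls to Lemma~\ref{lem:matching} make queries. The parts are disjoint, so a round makes $O(pm)$ queries in expectation. The whole test makes $O((m/k)\log^2n)$.

After Step~2 the core stays empty, and every part contains more than $R/2$ vertices of $Y$. By~\eqref{eq:chernoff}, w.h.p.\ every vertex has at least $0.99R$ neighbors in $Y$. We assume this below.

\begin{lem}\label{lem:progress}
W.h.p., a round that does not output \textsc{low} reduces the number of parts to at most $2/3$ of its previous value.
\end{lem}
\begin{proof}
We first show that no terminal can be separated from all the others by a set $X'$ of fewer than $h$ non-terminals. Suppose the terminal of $P$ can. Let $A$ be the set of non-terminals in its component of $G'-X'$. Then $A$ contains every vertex of $G'$ in $P\setminus X'$, and no member of another part.

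Suppose $A$ contains an unassigned vertex. Such a vertex lies in $Y\cup Z$, so all its neighbors in $Y$ lie in $A\cup X'$. Fewer than $0.31R$ of them are in $X'$, and by Step~3(a) fewer than $0.1R$ are in $P$. So it has at least $0.58R$ unassigned neighbors in $A\cap Y$. This applies to every unassigned vertex of $A$, so the core is nonempty, a contradiction.

Hence $A\subseteq P$, and $X'$ covers every edge of $G'$ between $P$ and $V\setminus P$. There are three cases.
\begin{description}
\item[Case 1:] $P$ is balanced. Then $h$ disjoint edges leaving $P$ were listed, and $X'$ cannot cover them.
\item[Case 2:] $|P|<2k/3$. Take $y\in(P\cap Y)\setminus X'$. It has more than $k/3$ neighbors outside $P$. By~\eqref{eq:chernoff} and a union bound over all pairs $(y,P)$, at least $0.33R$ of them are in $Z$. These would all lie in $X'$, which is impossible.
\item[Case 3:] $|V\setminus P|<2k/3$. Take $y\in(P'\cap Y)\setminus X'$ for another part $P'$. It has more than $k/3$ neighbors in $P$, and we conclude as in Case~2.
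\end{description}

Now take the tree of Theorem~\ref{thm:GH} and contract its edges of weight at least $h/2$. The nodes of the resulting tree are the merged parts. If a node of degree at most two consisted of one terminal, then the separators of its tree edges would together isolate that terminal with fewer than $h$ vertices. So every such node contains at least two old parts. At least half the nodes of a tree have degree at most two, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:test}
If $\kappa\ge2k/3$, the test outputs \textsc{pass} w.h.p. If $\kappa\le k/20$, it outputs \textsc{low} with probability at least $1/2$.
\end{lem}
\begin{proof}
Let $\kappa\ge2k/3$ and let $P$ be balanced. Deleting a vertex cover of size less than $2k/3$ of the edges leaving $P$ would disconnect the graph. By K\H{o}nig's theorem, these edges contain a matching of size at least $2k/3$. By Lemma~\ref{lem:matching} and~\eqref{eq:chernoff}, $h$ edges are listed w.h.p.

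Now let $\kappa\le k/20$. Fix a partition $V=S\cup X\cup T$ with $|X|\le k/20$, where $S$ and $T$ are nonempty and have no edges between them. W.h.p.\ $|X\cap Y|\le0.051R$. Call a part \emph{pure} if it is disjoint from $S$ or from $T$. A part has more than $R/2$ vertices in $Y$, so it is not contained in $X$. A pure part therefore meets exactly one of $S$ and $T$, which we call its \emph{side}. We show that with probability at least $1/2$ all parts are always pure.

\emph{Seeds.} Fix $x\in X\cap Y$. For $x$ to become a seed, it must be chosen at the first step at which $x$ is in the core and the seed is $x$ or a neighbor of $x$. Given that such a step occurs, the seed is $x$ with probability at most $2/R$. So some seed lies in $X$ with probability at most $0.102$. A seed outside $X$ creates a pure part.

\emph{Step 3(a).} A vertex added to $P$ has a neighbor in $P\setminus X$, because $R/10>|X\cap Y|$. So it is not on the side opposite to $P$.

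\emph{Step 3(c).} Each $x\in X$ lies in at most one part, and has at most one partner in the matching $M$ of that part. Let $X^*$ be the set of these partners. Then $|X^*|\le|X|$, and $X^*$ is independent of $Z$. So w.h.p.\ the set
\[
X'=(X\cap Y)\cup(X\cap Z)\cup(X^*\cap Z)
\]
has size at most $0.153R<h/2$. A vertex of $X$ that remains in $G'-X'$ entered $G'$ as the endpoint, inside its own part, of a listed edge. Its partner is in $X'$, so its only remaining neighbor is its terminal. Every other edge of $G'-X'$ stays on one side, if we give each terminal the side of its part. Hence $X'$ separates the terminals of the two sides, and merging preserves purity.

As long as all parts are pure, there is a part on each side. Indeed, suppose no vertex of $S$ is assigned. Each vertex of $S$ has at least $0.99R-0.051R$ neighbors in $S\cap Y$, so the core is nonempty, a contradiction. The same holds for $T$.

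Thus at least two parts remain after every round. By Lemma~\ref{lem:progress}, this is impossible for $\lceil\log_{3/2}n\rceil$ rounds unless the test outputs \textsc{low}. The total failure probability is $0.102+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Query all degrees, which costs $n\le2m/\kappa$ queries. Let $k_0$ be the minimum degree, and let $k_i=(2/3)^ik_0$. For $i=0,1,\dots$ do the following. If $k_i\le R$, read the whole graph and return $\kappa$. Otherwise run the test $\lceil3\log_2n\rceil$ times with $k=k_i$, and return $k_i$ if every run passes.

By Lemma~\ref{lem:test}, with probability $1-O(n^{-2})$ every $k_i\ge20\kappa$ that we test is refused, and every $k_i\le3\kappa/2$ that we test is accepted. Since $k_0\ge\kappa$, we then reach only values $k_i\ge\kappa$, and the answer lies between $\kappa$ and $20\kappa$.

The tests cost $\sum_{k_i\ge\kappa}O((m/k_i)\log^3n)=O((m/\kappa)\log^3n)$ queries. We read the whole graph only if $\kappa\le R$, and then $m\le Rm/\kappa$. No query needs to be repeated, so the exceptional event adds $O(1)$ to the expectation.
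\end{proof}

\section{Discussion}

The bound of~\cite{ER} describes constant-factor approximation of both undirected connectivity parameters, while directed connectivity admits no saving at all. We close with three questions.

\paragraph{The approximation factor}
We have not optimized the factor $20$. By Corollary~\ref{cor:eps}, it cannot be made arbitrarily close to $1$ at the same cost.
\begin{que}
What is the best factor achievable with $\widetilde O(m/\kappa)$ queries? Is $2+\e$ possible?
\end{que}

\paragraph{Very high directed connectivity}
The constant in Theorem~\ref{thm:directed} decays very quickly as $\delta\to0$. Theorem~\ref{thm:network} cannot hold with $N_0=\Omega(N)$, since Corollary~\ref{cor:matching} would then contradict~\cite{BKS}.
\begin{que}
How many queries are needed to approximate directed connectivity when it is $\Omega(n)$?
\end{que}

\paragraph{Running time}
Theorem~\ref{thm:upper} bounds only the number of queries. Step~3(c) involves flow computations on the sampled graph, whose cost we have not tried to minimize.
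\begin{que}
Can a constant-factor approximation of $\kappa$ be computed in time $\widetilde O(m/\kappa)$?
\end{que}

\end{document}
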